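# Casimir-like force between intruders in granular gases: solution with the actual boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically two fixed, smooth intruder disks in a two-dimensional granular gas driven by white noise. Existing theories estimate the force between them by counting Fourier modes of the pressure, and predict that it diverges logarithmically with the system size $L$. We show that an isotropic pressure cannot contribute, and that the force is carried by the anisotropic momentum flux of the velocity fluctuations. To leading order in the noise, we obtain the contribution of the shear modes exactly at every separation. For intruders of radius $R$ at a distance $D\gg R$ it is a repulsion $TD/[8\ell^2\lambda(\lambda+1)]$, where $\lambda=\ln(D/R)$, $T$ is the temperature and $\ell$ is the velocity correlation length. This force needs no cutoff and converges as $L\to\infty$. Sound modes add a small $\ln L$ term, which is attractive. The variance of the force does grow as $\ln L$, and we give its coefficient.

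## 1. Introduction

Two conducting plates in vacuum attract because they change the fluctuations of the electromagnetic field around them [1]. Similar forces act on bodies placed in any medium with long-range correlations [2]. Away from equilibrium such correlations are generic. The resulting forces have been studied in diffusive systems [3], fluids in a temperature gradient [4], acoustic noise [5] and turbulent flows [6].

A randomly driven granular gas is a simple medium of this kind. The driving does not conserve momentum, so the structure factors diverge as $1/k^2$ [7]. Cattuto et al. [8] found in simulations that two fixed intruders in this gas repel. They attributed the effect to a fluctuation correction to the pressure, which they estimated by counting modes in two independent rectangular boxes. Shaebani and Sarabadani [9] found a Gaussian force distribution, with a mean proportional to the temperature and well fitted by a logarithm of the system size. They also refined the mode count by letting the box width follow the intruder surfaces. With Wolf, they extended this method to several intruders, to dense fluids, where the force changes sign, and to ellipses [10, 11]. That theory predicts a force diverging as $\ln L$. All these estimates need a short-distance cutoff and neglect correlations between the gap and the outside. To our knowledge, the fluctuation problem has not been solved with the boundary conditions of the two intruders.

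In this paper we solve it for the shear modes, which dominate at large separation, and find the leading effect of the sound modes. We obtain the amplitude of the force, its dependence on distance and system size, and the width of its distribution. The tools are classical: the reciprocal theorem as used for inertial forces [12], bipolar coordinates [13], and images in a shear-free circle [14]. That a fluctuation pressure must be levelled by a rearrangement of the density was pointed out for fluids in a temperature gradient in [4].

## 2. Calculation Method

The grains are disks of radius $r$ and mass $m$, with number density $n$, mass density $\rho=nm$ and area fraction $\phi=\pi nr^2$. The coefficient of restitution $\alpha$ is fixed and close to one. Each grain receives an independent white-noise acceleration of strength $\xi_0^2$. The cell is a periodic square of side $L$, and the intruders are centred at $(\pm D/2,0)$. They are smooth, so the normal velocity and the shear stress of the gas vanish on their surfaces. The force $F$ is half the difference of the $x$ components of the forces on the right and left intruders. Thus $F>0$ means repulsion.

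We use the fluctuating hydrodynamics of [7], whose momentum equation is

$$
\partial_t(\rho\mathbf u)+\nabla\cdot(\rho\mathbf u\mathbf u)=\nabla\cdot\Sigma+\mathbf f,\qquad
\langle f_i(\mathbf x,t)f_j(\mathbf x',t')\rangle=2Q\,\delta_{ij}\,\delta(\mathbf x-\mathbf x')\,\delta(t-t'). \tag{1}
$$

Here $\Sigma$ is the Navier–Stokes stress with shear viscosity $\eta$, and $Q=nm^2\xi_0^2/2$. In the steady state $m\xi_0^2=(1-\alpha^2)\omega T/2$, where $\omega$ is the collision frequency. Hence

$$
\frac Q\eta=\frac T{\ell^2},\qquad \ell^2=\frac{4\eta}{(1-\alpha^2)\rho\omega}\simeq\frac1{4\pi(1-\alpha^2)n^2r^2}. \tag{2}
$$

The last form uses the dilute values $\eta=\sqrt{mT/\pi}/(4r)$ and $\omega=4nr\sqrt{\pi T/m}$. We work in the regime

$$
\ell\ll R,\;D-2R,\qquad L\ll R^2/\ell,\qquad L\ll\ell/\sqrt\phi . \tag{3}
$$

The first condition makes hydrodynamics applicable. It also lets us neglect the thermal boundary layers and the internal noise, which gives each mode an energy of order $T$ rather than $T/(k\ell)^2$. The second makes every sound mode fast compared with the viscous rate $\eta/\rho R^2$, so that sound and shear modes are uncorrelated. The third keeps the squared Reynolds number $\rho QL^2/\eta^3\simeq16\phi L^2/\ell^2$ small, so that we may stop at second order in $\mathbf f$. For any given $D/R$ and $L/R$, all three can be met in a sufficiently dilute gas. Below, $L\to\infty$ means large $L/D$ within this regime.

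Let $\mathbf v$ be the steady, incompressible, shear-free Stokes flow produced by moving the intruders apart with velocities $\pm\hat{\mathbf e}_x/2$. We average (1), multiply by $\mathbf v$ and integrate by parts. Only normal stress acts on the intruders, so the surface term is the mean force:

$$
\langle F\rangle=\int\big(\langle\rho\mathbf u\mathbf u\rangle-\langle\Sigma\rangle\big):\nabla\mathbf v\;d^2x . \tag{4}
$$

Since $\nabla\cdot\mathbf v=0$, **every isotropic term drops out**. This includes the corrections $\langle\delta n\,\delta T\rangle$ and $\langle\delta n^2\rangle$ to the pressure used in [8–11]. A gradient of such a term is cancelled by a change of the mean density.

The mean flow $\langle\rho\mathbf u\rangle/\rho$ is solenoidal and tangent to the intruders. Its viscous stress therefore drops out of (4) after a second integration by parts, because $\mathbf v$ is a shear-free Stokes flow. The remaining viscous terms, such as $\langle\delta\eta\,\nabla\mathbf u\rangle$, are smaller than $\rho\langle\mathbf u\mathbf u\rangle$ by the Knudsen number. We are left with

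$$
\langle F\rangle=\rho\int\langle\mathbf u\mathbf u\rangle:\nabla\mathbf v\;d^2x=F_\perp+F_\parallel , \tag{5}
$$

where $F_\perp$ comes from shear modes and $F_\parallel$ from sound.

A shear eigenmode with damping rate $\eta\mu/\rho$ is an Ornstein–Uhlenbeck process of variance $Q/\rho\eta\mu$. Summing over modes gives $\rho\langle\mathbf u(\mathbf x)\mathbf u(\mathbf x')\rangle=(Q/\eta)\,\mathcal G(\mathbf x,\mathbf x')$. Here $\mathcal G$ is the Stokes Green function, at unit viscosity, in the presence of both intruders. Therefore

$$
F_\perp=\frac T{\ell^2}\int\mathcal G(\mathbf x,\mathbf x):\nabla\mathbf v\;d^2x . \tag{6}
$$

The limit $\mathbf x'\to\mathbf x$ is averaged over directions, as befits an isotropic noise. Its divergence is isotropic and does not enter (6).

In the unbounded plane we use bipolar coordinates,

$$
z=x+iy=a\coth\frac w2,\qquad w=\tau+i\sigma,\qquad \cosh b=\frac D{2R},\qquad a=R\sinh b . \tag{7}
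$$

The gas fills $|\tau|<b$, $\sigma$ has period $2\pi$, and spatial infinity is the point $w=0$. We abbreviate

$$
c=\cosh\tau,\qquad s=\sinh\tau,\qquad q=e^{-\tau},\qquad P=c-\cos\sigma,\qquad E=e^{-2b},
$$

and set $a=1$ in intermediate steps. Then $x=s/P$, $y=-\sin\sigma/P$ and $d^2x=d\tau\,d\sigma/P^2$.

For a stream function $\psi=\Phi/P$, the velocity is $(u_\tau,u_\sigma)=P(\partial_\sigma\psi,-\partial_\tau\psi)$. With subscripts on $\Phi$ and $\psi$ denoting derivatives, the strain rates are [13]

$$
e_{\tau\tau}=-e_{\sigma\sigma}=P\Phi_{\tau\sigma},\qquad 2e_{\tau\sigma}=P(\Phi_{\sigma\sigma}-\Phi_{\tau\tau}+\Phi).
$$

The dissipation at unit viscosity is thus

$$
W=\int\big[(\Phi_{\tau\tau}-\Phi_{\sigma\sigma}-\Phi)^2+4\Phi_{\tau\sigma}^2\big]\,d\tau\,d\sigma . \tag{8}
$$

On functions proportional to $e^{i\nu\sigma}$, its Euler–Lagrange operator is $\mathcal L=[\partial_\tau^2-(\nu+1)^2][\partial_\tau^2-(\nu-1)^2]$.

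The flow $\mathbf v$ has $\Phi=-\tau\sin\sigma/2b$. Indeed, this solves $\mathcal L\Phi=0$, is shear-free, and gives $\psi=\pm y/2$ at $\tau=\pm b$. At large distance, with polar angle $\vartheta$,

$$
\mathbf v\simeq\frac ab\,\frac{\cos2\vartheta}{|\mathbf x|}\,\hat{\mathbf x}. \tag{9}
$$

## 3. Results

**Distribution of the force.** To first order in the noise, the integration by parts leading to (4), together with the continuity equation, gives

$$
F(t)=\int\mathbf f\cdot\mathbf v\,d^2x-\frac d{dt}\int\Big(\rho\,\mathbf u\cdot\mathbf v-\frac{p_v\,\delta\rho}\rho\Big)d^2x ,
$$

where $p_v$ is the pressure of the flow $\mathbf v$. This is linear in $\mathbf f$, so any time average of the force is Gaussian at leading order. The mean appears only at second order, which is why the distribution is much wider than its mean.

For an averaging time $t_0$ long compared with the relaxation times of the cell, the total derivative is negligible. Using (9),

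$$
\operatorname{Var}F=\frac{2Q}{t_0}\int|\mathbf v|^2d^2x=\frac{2\pi Qa^2}{b^2\,t_0}\Big[\ln\frac LD+O(1)\Big]. \tag{10}
$$

**Dependence on temperature and distance.** Our main result is that, as $L\to\infty$ and for every $D>2R$,

$$
\boxed{\;F_\perp=\frac T{\ell^2}\,\frac a{4b}\,S(b),\qquad
S=\frac K2\Big(\frac1{\sinh^2b}-E\Big)-\Big(b+\frac32\Big)E-2[\psi_0,\chi]-\frac{[\psi_1+\chi,\psi_1+\chi]}K\;} \tag{11}
$$

The bracket is the integral

$$
[\psi,\psi']=\int_0^bd\tau\int_0^{2\pi}\frac{d\sigma}{2\pi}\,P\cos\sigma\,(\psi_\tau\psi'_\tau-\psi_\sigma\psi'_\sigma). \tag{12}
$$

The remaining quantities are explicit:

$$
\begin{aligned}
g(t,\theta)&=(\cosh t-\cos\theta)\ln(2\cosh t-2\cos\theta)-t\sinh t+(1+|t|)\cos\theta,\\
K&=1+b+\sum_{j\ne0}(-1)^jg(2jb,0),\\
\psi_0&=\frac{\cos\sigma}P,\qquad \psi_1=\ln2P-\frac{\tau s}P,\\
\chi&=\frac1P\sum_{j\ne0}(-1)^j\big\{g(\tau-2jb,\sigma)-g(2jb,0)\cos\sigma\big\}.
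\end{aligned}\tag{13}
$$

The sums converge geometrically, and the integrands in (11) are bounded. For large $b$,

$$
S=\frac1{1+b}+e^{-2b}\Big[\frac{2b+3}4+\frac{17}{16(1+b)}-\frac1{(1+b)^2}\Big]+O(be^{-3b}). \tag{14}
$$

In particular, with $\lambda=\ln(D/R)$,

$$
\boxed{\;F_\perp=\frac T{8\ell^2}\,\frac D{\lambda(\lambda+1)}\,\Big\{1+O\Big(\frac{\lambda^2R^2}{D^2}\Big)\Big\}\;} \tag{15}
$$

Since $\ell$ does not depend on $T$, the force is proportional to the temperature. At large separation it is repulsive and *increases* with $D$, until $D$ becomes comparable to $L$. We derive (11) and (14) in five steps.

*(i) The force in the plane.* We show under "System size" below that, as $L\to\infty$, $\mathcal G$ becomes the planar Green function with bounded velocity at infinity. We also show that, up to isotropic terms, $\mathcal G(\mathbf x,\mathbf x)=M-\hat{\mathbf x}\hat{\mathbf x}/2\pi+O(|\mathbf x|^{-2})$ with a constant tensor $M$, and that

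$$
F_\perp=\frac T{\ell^2}\lim_{\Lambda\to\infty}\Big\{\int_{|\mathbf x|<\Lambda}\mathcal G:\nabla\mathbf v\,d^2x-\oint_{|\mathbf x|=\Lambda}\mathbf v\cdot M\cdot\hat{\mathbf x}\,dl\Big\}. \tag{16}
$$

The flow $\mathbf v$ has $e_{\tau\tau}=-P\cos\sigma/2b$ and $e_{\tau\sigma}=0$. Hence

$$
\mathbf u\mathbf u:\nabla\mathbf v\,d^2x=\frac1{2b}P\cos\sigma\,(\psi_\tau^2-\psi_\sigma^2)\,d\tau\,d\sigma .
$$

Write the covariance of $\Phi$ as $QC/8\pi\rho\eta$. Then $F_\perp=TaS/4b\ell^2$, where $S$ is the mean of $[\psi,\psi]$ for a field of covariance $C$, plus a contribution from infinity. We start the $\tau$ integral at $\epsilon$, let $\epsilon\to0$ at the end, and compute that contribution in step (iv).

*(ii) The covariance.* Consider first flows with $\psi=0$ on both intruders. The slip condition is then $\Phi=\Phi_{\tau\tau}=0$ at $\tau=\pm b$, which can be met by odd reflection. Expanding the logarithm in (13) gives

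$$
g=(1+|t|)e^{-|t|}-\tfrac12e^{-2|t|}\cos\theta+\sum_{\nu\ge2}\frac{\cos\nu\theta}\nu\Big[\frac{e^{-(\nu-1)|t|}}{\nu-1}-\frac{e^{-(\nu+1)|t|}}{\nu+1}\Big]. \tag{17}
$$

Mode by mode, this shows that $\mathcal L(g-|t|\cos\theta)=8\pi\delta(t)\delta(\theta)$. With $\theta=\sigma-\sigma'$, the covariance of these flows is therefore

$$
\Gamma(w,w')=\Big(b-\frac{\tau\tau'}b-|\tau-\tau'|\Big)\cos\theta+\sum_{j\in\mathbb Z}(-1)^j\,g\big(\tau-2jb-(-1)^j\tau',\theta\big). \tag{18}
$$

There is one further degree of freedom, the flux through the gap. It is carried by

$$
\Phi^{\rm f}=s\coth b-\frac\tau b\cos\sigma,
$$

which has $\psi=\pm1$ at $\tau=\pm b$. This is a shear-free solution of $\mathcal L\Phi=0$, so it is orthogonal in the form (8) to the previous flows. Its dissipation is $W=8\pi/b$.

Finally, a field with $\Phi(0)\ne0$ has $\psi\simeq\Phi(0)|z|^2/2$. This is a rigid rotation at infinity and must be excluded, so we condition on $\Phi(0)=0$. Since $\Phi^{\rm f}(0)=0$ and $\Gamma(0,0)=K$,

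$$
C(w,w')=\Gamma(w,w')+b\,\Phi^{\rm f}(w)\Phi^{\rm f}(w')-\frac{\Gamma(w,0)\Gamma(w',0)}K . \tag{19}
$$

Comparing (18) with (13) gives $\Gamma(w,0)/P=K\psi_0+\psi_1+\chi$.

*(iii) The three terms of (19).* All averages over $\sigma$, denoted by a bar, follow from $\cos\sigma=c-P$, $\sin^2\sigma=-s^2+2cP-P^2$ and

$$
\overline{P^{-1}\cos\sigma}=\frac qs,\qquad \overline{P^{-2}\cos\sigma}=\frac1{s^3},\qquad \overline{P^{-3}\cos\sigma}=\frac{3c}{2s^5}\qquad(\tau>0). \tag{20}
$$

Suppose that $A=\langle\Phi^2\rangle$ and $B=\langle\Phi_\tau^2-\Phi_\sigma^2\rangle$ depend only on $\tau$. Inserting $\psi=\Phi/P$, the $\tau$ integrand of the mean bracket becomes

$$
(A+B)\frac qs-\frac{A'}{s^2}+\frac{cA}{s^3}=\Big(A+B-\frac{A''}2\Big)\frac qs+\frac d{d\tau}\Big(\frac{qA'}{2s}-\frac A{2s^2}\Big). \tag{21}
$$

For the first term of (19), direct differentiation shows that each summand in (18) satisfies

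$$
\Gamma_{\tau\tau}=\Gamma_{\sigma\sigma}+\Gamma\qquad\text{at }\theta=0,\ \tau\ne\tau'. \tag{22}
$$

If the two points are separated along $\tau$, this gives $A+B=\Gamma_{\tau\tau'}+\Gamma_{\tau\tau}\to A''/2$. The singular part of $\Gamma$ is $|w-w'|^2\ln|w-w'|$. It contributes $-2\cos2\gamma$ to $B$, where $\gamma$ is the angle between the separation and the $\tau$ axis. After averaging over $\gamma$ we therefore have $A+B-A''/2=2$. Also $A(b)=A'(b)=0$, $A(0)=K$, and $A$ is even. The first term thus contributes

$$
S_1=\frac K{2\sinh^2\epsilon}-\frac{A''(0)}4+2\ln\frac{1-E}{2\epsilon}. \tag{23}
$$

For the second term write $\Phi^{\rm f}/P=\tau/b+N/P$, with $N=s\coth b-\tau c/b$. Then $N(0)=N(b)=0$ and $N-N''=2s/b$. By (21), the part $N/P$ gives $2Nq/b$ plus a total derivative. The cross term gives $-2Nq/b$, and the part $\tau/b$ gives $-1/2b^2$. Including the weight $b$,

$$
S_2=-\tfrac12-\tfrac12bN'(0)^2 . \tag{24}
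$$

The third term is

$$
S_3=-K[\psi_0,\psi_0]-2[\psi_0,\psi_1]-2[\psi_0,\chi]-\frac{[\psi_1+\chi,\psi_1+\chi]}K .
$$

Since $\psi_0=c/P-1$, its first bracket follows from (21). For the second we use

$$
\nabla_w\psi_0=-\frac{(s\cos\sigma,\;c\sin\sigma)}{P^2},\qquad
\nabla_w\psi_1=\frac{\big(\tau(c\cos\sigma-1),\;(P+\tau s)\sin\sigma\big)}{P^2},
$$

for which (20) gives the integrand $q^2(c/s-\tau)$. Hence

$$
\begin{aligned}
[\psi_0,\psi_0]&=\frac12\Big(\frac1{\sinh^2\epsilon}-1+E-\frac1{\sinh^2b}\Big),\\
[\psi_0,\psi_1]&=\ln\frac{1-E}{2\epsilon}-\frac34+\Big(\frac b2+\frac34\Big)E .
\end{aligned}\tag{25}
$$

The other brackets need no cutoff. The function $P\chi$ is even in $\tau$ and in $\sigma$ and vanishes at $w=0$. By (22), its second derivatives in $\tau$ and $\sigma$ are equal there. So $\nabla_w\chi=O(|w|)$, and the integrands are bounded.

*(iv) The contribution from infinity.* Near $w=w'=0$, the covariance $C$ consists of a rotation-invariant singular part and a bilinear form. There $\tau/P\simeq x$ and $\sigma/P\simeq-y$, so the bilinear form describes a uniform flow. The last term of (19) does not contribute to it, because $\Gamma(w,0)$ has zero gradient at $w=0$. Thus

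$$
J\equiv8\pi(M_{yy}-M_{xx})=B(0)+bN'(0)^2=\tfrac12A''(0)-K+2+bN'(0)^2 ,
$$

where $A$ and $B$ refer to $\Gamma$. By (9), the line integral in (16) adds $J/4$ to $S$, and at large distance

$$
4b\,\mathcal G:\nabla\mathbf v\simeq\frac{J\cos4\vartheta+4\cos2\vartheta}{2\pi|\mathbf x|^2}.
$$

The region $|\tau|>\epsilon$ is asymptotically $|\mathbf x|<2|\cos\vartheta|/\epsilon$, whereas (16) requires a disk. The integrals of $\cos2\vartheta\ln|\cos\vartheta|$ and $\cos4\vartheta\ln|\cos\vartheta|$ over a period are $\pi$ and $-\pi/2$. Changing to the disk therefore adds $J/4-2$, and altogether

$$
S_4=J/2-2 .
$$

In $S_1+S_2+S_3+S_4$, the terms containing $\epsilon$, $A''(0)$ and $N'(0)$ all cancel. What remains is (11).

*(v) Large separation.* Keeping the images $j=\pm1$ to leading order in (17),

$$
K=1+b-(4b+3)E+O(bE^2),\qquad \chi=\text{const}+2E\psi_2+\tilde\chi,\qquad \psi_2=\frac{\tau s+c\sin^2\sigma}P .
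$$

By (17), the gradient of the remainder $\tilde\chi$ is $O(be^{\tau-4b})$, with an extra factor $|w|$ near $w=0$. For $\tau\ge1$ we have $P=O(e^\tau)$, $\nabla_w\psi_0=O(e^{-\tau})$, $\nabla_w\psi_1=O(\tau e^{-\tau})$ and $\nabla_w\psi_2=O(1)$. The terms containing $\tilde\chi$, and the term $E^2[\psi_2,\psi_2]$, therefore change $S$ by $O(be^{-3b})$.

The three brackets still needed follow from (20):

| Bracket | $\tau$ integrand | Integral over $(0,b)$ |
|---|---|---|
| $[\psi_1,\psi_1]$ | $-q^2(\tau^2+2\tau+\frac12)$ | $-1+\frac12(b^2+3b+2)E$ |
| $[\psi_0,\psi_2]$ | $-\frac14+(\tau-1)q^2+\frac34q^4$ | $-\frac b4-\frac1{16}+O(bE)$ |
| $[\psi_1,\psi_2]$ | $\frac{\tau-1}4+\tau^2q^2+\frac{3\tau+1}4q^4$ | $\frac{b^2}8-\frac b4+\frac{23}{64}+O(b^2E)$ |

Substitution in (11) gives

$$
S=\frac{1-(b^2+b/2+39/16)E}{1+b-(4b+3)E}+\frac{6b+1}4E+O(be^{-3b}),
$$

which expands to (14). Equation (15) follows because $b=\lambda+O(R^2/D^2)$ and $a=(D/2)\{1+O(R^2/D^2)\}$.

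The leading term, $-[\psi_1,\psi_1]/K$, shows the mechanism. Up to a constant, $\psi_1=(x-1)\ln|z-1|-(x+1)\ln|z+1|$. This is the flow of two opposite point forces perpendicular to the line of centres, and its momentum flux would draw the intruders together. The fixed intruders remove this mode from the fluctuations, so they are pushed apart.

**System size.** For the shear modes at fixed $D$ and $R$,

$$
F_\perp(L)=F_\perp(\infty)+O(L^{-2}\ln L). \tag{26}
$$

To see this, let $G_L$ be the periodic Stokeslet [15]. It is even and divergence-free, and

$$
G_L=G+c_LI+O(|\mathbf x|^2/L^2),\qquad G=\frac{\hat{\mathbf x}\hat{\mathbf x}-I\ln|\mathbf x|}{4\pi}.
$$

The only growth with $L$ is in the constant $c_L\sim\ln L/4\pi$. In the presence of the intruders,

$$
\mathcal G(\mathbf x,\mathbf x')=G_L(\mathbf x-\mathbf x')+\oint G_L(\mathbf x-\mathbf x'')\,h(\mathbf x'',\mathbf x')\,dl''+U(\mathbf x'),\qquad \oint h\,dl''=-I .
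$$

Here $h$ is a force density on the intruder surfaces and $U$ is a uniform flow. The constraint states that the intruders take up the whole applied force. **It makes $c_L$ cancel.**

The boundary equations for $h$ and $U$ are thus an $O(L^{-2})$ perturbation of those for the planar flow that is bounded at infinity. That flow is unique. A bounded solution without a source dissipates nothing and so is rigid, and no nonzero rigid motion is tangent to both circles.

For a distant source, expand $G_L$ about the origin. Its constant term on the intruders is absorbed by $U$. Terms linear in $\nabla G_L$ are odd and vanish by the inversion symmetry of the pair. Up to isotropic terms we obtain

$$
\mathcal G(\mathbf x,\mathbf x)=M_L-2G_L(\mathbf x)+\mathcal R(\mathbf x),\qquad M_L=M+O(L^{-2}).
$$

Both $\mathcal R$ and $\nabla\mathbf v$ are $O(|\mathbf x|^{-2})$. Being built from derivatives of $G_L$, both differ from their planar values by $O(L^{-2})$.

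The tensor $M_L-2G_L$ is periodic and divergence-free. Its contribution to (6) from $|\mathbf x|>\Lambda$ is therefore a line integral on $|\mathbf x|=\Lambda$. In the plane the part containing $G$ vanishes there, because $\oint\mathbf v\cdot\hat{\mathbf x}\,dl=0$. This gives (16). The contribution of $\mathcal R$ differs from its planar value by at most a multiple of $L^{-2}\int^L|\mathbf x|^{-2}d^2x$, which gives (26).

The kinetic energy of the flow does grow as $\ln L$, and raises the measured temperature [7]. This growth is isotropic and does not reach the force.

We treat the sound modes by standard long-wave perturbation theory. A standing wave of wave number $k$ has energy $Q/\eta_\parallel k^2$, where $\eta_\parallel>\eta$ is the effective longitudinal viscosity, including thermal relaxation [7]. By adiabatic invariance, its radiation force is this energy times $-\partial_D\ln k$. Hence

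$$
F_\parallel\simeq\frac Q{2\eta_\parallel}\,\partial_D\sum_kk^{-2}.
$$

Only waves with $1/L\ll k\ll1/D$ can produce a $\ln L$ term. They see the pair as a single small scatterer with dipole polarizability $\Pi$. The $D$-dependent shift of $k^{-2}$ is $\hat{\mathbf k}\cdot\Pi\cdot\hat{\mathbf k}/k^2L^2$, and its sum over these waves is $(\operatorname{Tr}\Pi/4\pi)\ln(L/D)$.

The successive image dipoles in each circle have strengths $a^2/\sinh^2jb$, $j=1,2,\dots$ [16]. Their signs alternate for flow along the line of centres and agree for flow across it. So $\operatorname{Tr}\Pi=8\pi a^2\sum_{j\text{ odd}}\sinh^{-2}jb$, and the logarithmic part of the force is

$$
F_\parallel^{\log}=\frac{QR^2}{\eta_\parallel}\,\ln\frac LD\;\,\partial_D\!\sum_{j\text{ odd}}\frac{\sinh^2b}{\sinh^2jb}
\;\simeq\;-\frac{4Q}{\eta_\parallel}\,\frac{R^6}{D^5}\ln\frac LD\qquad(D\gg R). \tag{27}
$$

Every term with $j>1$ decreases with $b$, so this force is attractive at all separations.

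For the non-logarithmic part of $F_\parallel$ we have only an order estimate. Each intruder scatters with an amplitude of order $k^2R^2$ and the relevant $k$ is of order $1/D$, so this part is at most of order $QR^4/\eta_\parallel D^3$. For $D\gg R$ it is smaller than both terms retained in (14). Equation (15) then gives the total mean force.

**Comparison with published simulations.** The reference system of [9] has $n=0.075r^{-2}$, $\alpha=0.8$, $R=10r$, $D=30r$ and $L=200r$. Equations (2) and (15) give a repulsion of about $0.04\,T/r$, against a measured $0.015\,T/r$. Only the sign and the order of magnitude should be compared, because this system lies outside the regime (3). It has $R/\ell\approx1.6$, and its Reynolds number is large.

In a periodic cell the force vanishes by symmetry at $L=2D$. This hides the growth with distance in (15) when $L=20R$. It also means that a repulsion must rise with $L$ before it saturates, so a rise over a limited range does not establish a divergence.

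## 4. Conclusions

We have calculated the fluctuation-induced force between two smooth intruders in a driven granular gas, using the actual boundary conditions. The isotropic pressure on which earlier estimates rest does not contribute. The shear modes give the exact expression (11), which reduces at large separation to the repulsion (15) and contains no adjustable parameter. This force has a finite limit in a large system. Logarithmic growth with system size appears instead in the variance (10) and in the weak acoustic attraction (27).

These results hold within fluctuating hydrodynamics, to leading order in the noise, and in the regime (3). For gaps comparable to $R$, the acoustic force is of the same order as (11) and we have found only its logarithmic part. We have not determined the sign of (11) for narrow gaps. The attraction seen in dense fluids [10] and the behaviour at large Reynolds number lie outside this theory. Simulations of a dilute gas with larger intruders could test (10), (15) and (26) directly.
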